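\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[teor]{Definition}
\newtheorem{Ex}[teor]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\title{Extending valuations to rational function fields in several variables using multiple sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

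\begin{document}
\maketitle

\begin{abstract}
Consider a nontrivial valuation domain $V$, of any rank, and its quotient field $K$. Peruginelli and Spirito proved that pseudo-monotone sequences of $K$ account for all extensions of $V$ to $K(X)$ exactly when the completion $\widehat K$ is algebraically closed. We prove that the same condition characterizes the fields for which every extension of $V$ to $K(X_1,\ldots,X_n)$ is the limit of a family of points of $K^n$ indexed by a product of $n$ well-ordered sets. The number $n$ of factors cannot be lowered in general. In finite rank an ordinary sequence is enough, and it can be chosen so that its image under each nonconstant rational function is eventually pseudo-monotone. These results come from an approximation theorem which holds for every valued field and every set of points, and for which we determine the exact number of factors needed over each field.\\

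\noindent MSC Primary 12J20, 13A18; Secondary 12L12, 54D55.
\end{abstract}

\section{Introduction}

We fix a valuation domain $V$, and write $K$, $k$, $v$ and $\Gamma_v$ for its quotient field, residue field, valuation and value group. One way to extend $V$ to a field of rational functions is to evaluate the functions along a family $E=\{s_\nu\}_{\nu\in\Lambda}$ of points, and to set
\begin{equation}\label{eq:VE}
V_E=\{\phi\mid \phi(s_\nu)\text{ is defined and lies in }V\text{ for all sufficiently large }\nu\}.
\end{equation}
The idea goes back to Ostrowski \cite{Ost}. His \emph{Fundamentalsatz} describes the rank one extensions of $v$ to $K(X)$ through pseudo-convergent sequences in the algebraic closure $\overline K$. Kaplansky \cite{Kap} used such sequences for immediate extensions in any rank, and Chabert \cite{Cha} introduced the pseudo-divergent and pseudo-stationary ones; the three kinds together are called \emph{pseudo-monotone}. Peruginelli and Spirito \cite[Theorem 6.2]{PS} then proved that every extension of $V$ to $K(X)$ is $V_E$ for a pseudo-monotone sequence $E\subset K$ if and only if the completion $\widehat K$ is algebraically closed. Later, Kuhlmann \cite{Kuh} obtained a parallel classification by approximation types, and Dutta \cite{Dut} studied when a given pseudo-monotone sequence induces a given extension. The results of \cite{PS,Kuh,Dut} concern one variable.

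In several variables, the closest results we know are topological. Favre \cite[Theorem 3.1]{Fav} showed that, up to specialization, sequences detect closure in the Riemann--Zariski space of a variety over a trivially valued field, with the Zariski topology. Poineau \cite{Poi} showed that Berkovich spaces are Fr\'echet--Urysohn. In both cases the valuation of the ground field is real-valued. In model theory, Simon \cite{SimR} proved that, in a countable NIP theory, a type which is finitely satisfiable in a countable set is the limit of a sequence from that set. For larger sets his result gives families indexed by the finite subsets of a cardinal.

In this paper we prove the Fundamentalsatz for any number of variables and any rank. Sequences, even transfinite ones, are no longer sufficient once there are two variables. We replace them by \emph{$n$-fold sequences}, that is, families indexed by a product of $n$ well-ordered sets. Theorem \ref{teor:fund} states that, for $V\neq K$, \emph{every extension of $V$ to $K(X_1,\ldots,X_n)$ is $V_E$ for an $n$-fold sequence $E\subset K^n$ if and only if $\widehat K$ is algebraically closed}.

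We deduce this from a stronger statement with no hypothesis on $K$ (Theorem \ref{teor:approx}). Take any set $S$ of points and any extension $W$ of $V$ to a function field of transcendence degree $n$. Then \emph{$W$ is the limit of an $n$-fold sequence in $S$ as soon as each finite set of valuation inequalities true for $W$ holds at some point of $S$}. The number of indices is sharp. Indeed, $r$ indices suffice for all $S\subseteq K^n$ if and only if $r\geq n$ or $\Gamma_v$ has no well-ordered subset of cardinality $\aleph_r$ (Theorem \ref{teor:sharp}), and $n$ indices may be needed even for $S=K^n$ (Example \ref{ex:sharp}). For $n=1$ the sequence can be taken pseudo-monotone, so we recover the equivalence in \cite[Theorem 6.2]{PS}. If $V$ has finite rank, then for every $n$ we obtain a sequence indexed by $\N$ whose images under all nonconstant rational functions are eventually pseudo-monotone.

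Applying the one-variable theorem $n$ times only gives an iterated limit, in which the threshold for an inner index depends on the outer ones. The main work is to remove this dependence. We do so by adjoining the variables in an order dictated by the coarsenings of the valuation, and by using orthonormal bases to impose infinitely many inequalities at once.

\medskip

Section \ref{sect:notation} collects definitions and known facts. Section \ref{sect:filters} translates the problem into one about filters, and Section \ref{sect:step} solves it, one transcendental element at a time. The two main theorems are in Section \ref{sect:fund}. Section \ref{sect:pm} makes the connection with pseudo-monotone sequences, and Section \ref{sect:sharp} gives the lower bounds.

\section{Background and notation}\label{sect:notation}

The value group of a valued field $F$ is denoted by $\Gamma_F$. For an element $\gamma$ and a subset $A$ of an ordered group, $\gamma>A$ means that $\gamma>\alpha$ for all $\alpha\in A$. Regular cardinals are understood to be infinite, and $\omega=\omega_0,\omega_1,\ldots$ are the initial ordinals of cardinality $\aleph_0,\aleph_1,\ldots$. We write $\bX=(X_1,\ldots,X_n)$.

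\subsection{Multiple sequences}

An \emph{$r$-fold sequence} is a family $E=\{s_\nu\}_{\nu\in\Lambda}$, where $\Lambda=\Lambda_1\times\cdots\times\Lambda_r$ is a product of nonempty well-ordered sets without maximum, ordered componentwise. A property holds \emph{eventually} if it holds for all $\nu\geq\nu_0$, for some $\nu_0\in\Lambda$. Passing to cofinal subsets, we always assume that the $\Lambda_j$ are regular cardinals. Adding a dummy index turns an $r$-fold sequence into an $(r+1)$-fold one.

\begin{Def}\label{def:conv}
Let $W$ be an extension of $V$ to a finitely generated field $K(\bx)=K(x_1,\ldots,x_m)$, with valuation $w$. Let $(\Omega,u)$ be a valued field extending $(K,v)$. A point $s\in\Omega^m$ \emph{agrees with $W$} on a finite set $T\subset K[X_1,\ldots,X_m]$ if
\[
u(f(s))\geq u(g(s))\iff w(f(\bx))\geq w(g(\bx))\qquad\text{for all }f,g\in T\cup\{0\}.
\]
We say that $W$ is \emph{adherent} to a set $S\subseteq\Omega^m$ if, for each $T$, some point of $S$ agrees with $W$ on $T$. An $r$-fold sequence $\{s_\nu\}\subset\Omega^m$ \emph{converges} to $W$, or has \emph{limit} $W$, if, for each $T$, the point $s_\nu$ eventually agrees with $W$ on $T$.
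\end{Def}

If $E\subset K^n$ converges to an extension $W$ of $V$ to $K(\bX)$, then $W$ is the ring $V_E$ of \eqref{eq:VE}.

A ($1$-fold) sequence in $K$ is \emph{pseudo-convergent} if $v(s_\rho-s_\nu)<v(s_\sigma-s_\rho)$ whenever $\nu<\rho<\sigma$, and \emph{pseudo-divergent} if the opposite strict inequality always holds. It is \emph{pseudo-stationary} if $v(s_\rho-s_\nu)$ is the same element of $\Gamma_v$ for all $\nu\neq\rho$. For a pseudo-monotone $E$, the ring $V_E$ is an extension of $V$ to $K(X)$, whose maximal ideal consists of the $\phi$ with $v(\phi(s_\nu))>0$ eventually \cite[Theorem 3.4]{PS}. Hence $E$ converges to $V_E$.

The next lemma is the familiar argument behind the Tychonoff plank.

\begin{lemma}\label{lemma:plank}
Let $\lambda_1,\ldots,\lambda_r,\mu$ be regular cardinals. Suppose that $h:\lambda_1\times\cdots\times\lambda_r\to\mu$ is eventually greater than each $\alpha<\mu$. Then $\mu=\lambda_j$ for some $j$.
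\end{lemma}
\begin{proof}
Suppose not, and choose $\nu^\alpha$ such that $h(\nu)>\alpha$ for all $\nu\geq\nu^\alpha$. If $\lambda_j>\mu$, the $j$-th coordinates of the $\nu^\alpha$ are bounded. The remaining coordinates range over a set of cardinality less than $\mu$, so they are constant for $\alpha$ in an unbounded subset of $\mu$. Thus a single $\nu$ satisfies $h(\nu)>\alpha$ for unboundedly many $\alpha$, which is absurd.
\end{proof}

\subsection{Algebraically closed valued fields}

\emph{Formulas} are first-order formulas in the language of rings with a symbol for the relation $v(a)\geq v(b)$. A \emph{model} is an algebraically closed field with a nontrivial valuation. By Robinson's theorem \cite{Rob}, each formula is equivalent, in all models, to one without quantifiers. Consequently, an embedding of valued fields from a subfield of a model into another model preserves the truth of all formulas.

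We also use \cite[Chapter VI, \S10.3]{Bou} without further mention. First, for an extension $K\subseteq L$ of valued fields, the rational rank of $\Gamma_L/\Gamma_K$ plus the transcendence degree of the residue extension is at most $\trdeg(L/K)$. Second, elements $z_1,\ldots,z_e$ of value $0$ with algebraically independent residues are algebraically independent, and the valuation on $K(\bz)$ is the Gauss valuation. The following facts are equally classical.

\begin{lemma}\label{lemma:onevar}
Let $F$ be an algebraically closed valued field. Let $y\notin F$ and $y'$ belong to extensions of $F$, with valuations $w$ and $w'$. In each of the following cases, $y\mapsto y'$ defines an $F$-embedding of the valued field $F(y)$.
\begin{enumerate}[(a)]
\item $y'\neq0$, the values $w(y)$ and $w'(y')$ are not in $\Gamma_F$, and they define the same cut in $\Gamma_F$.
\item The set $\{w(y-b)\mid b\in F\}$ has no maximum, the values $\delta_\alpha=w(y-b_\alpha)$ are cofinal in it, and $w'(y'-b_\alpha)\geq\delta_\alpha$ for all $\alpha$.
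\end{enumerate}
\end{lemma}
\begin{proof}
In (a), since $\Gamma_F$ is divisible, monomials of different degrees have different values, and the cut determines how these values compare. In (b), given $b\in F$, choose $\alpha$ with $\delta_\alpha>w(y-b)$. Then $w(y-b)=w(b_\alpha-b)=w'(y'-b)$, and every polynomial over $F$ splits into linear factors.
\end{proof}

\begin{lemma}\label{lemma:classes}
Let $\Gamma_0\subseteq\Gamma$ be divisible ordered groups with $\dim_\Q\Gamma/\Gamma_0$ finite, and let $H$ be a convex subgroup of $\Gamma$. If $H\cap\Gamma_0$ is not cofinal in $H$, then there is a positive $\tau\in H$ whose multiples are cofinal in $H$.
\end{lemma}
\begin{proof}
Otherwise there are $h_1,h_2,\ldots\in H$ with $h_1>H\cap\Gamma_0$ and $h_{l+1}>jh_l$ for all $j,l$. These are linearly independent modulo $\Gamma_0$.
\end{proof}

\subsection{Orthonormal bases}

Elements $p_1,\ldots,p_a$ of a valued extension $(L,w)$ of $K$ are \emph{orthonormal} if $w(\sum c_jp_j)=\min w(c_j)$ for all $c_j\in K$. Equivalently, they have value $0$ and their residues are linearly independent over the residue field of $K$. If $K$ is a maximal valued field, every finite-dimensional $K$-subspace of $L$ has a basis with $w(\sum c_jp_j)=\min w(c_jp_j)$ for all $c_j\in K$ (\cite{Baur}; see also \cite[\S2]{CD}). The next lemma belongs to the known theory of such bases (compare \cite{CD,BCK}); we include a proof.

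\begin{lemma}\label{lemma:ortho}
Let $K\subseteq L$ be algebraically closed valued fields. Suppose that $\trdeg(L/K)$ is finite and equal to the transcendence degree of the residue extension. Then every finite-dimensional $K$-subspace $P$ of $L$ has an orthonormal basis.
\end{lemma}
\begin{proof}
We have $\Gamma_L=\Gamma_K$, and we may assume that this group is nonzero. Let $\bz$ lift a transcendence basis of the residue extension, so that $L=\overline{K(\bz)}$. Let $\widetilde K$ be a maximal immediate extension of $K$; it is algebraically closed. Extend the Gauss valuation of $\widetilde K(\bz)$ to a valuation $w$ of its algebraic closure $\widetilde L$. All extensions of a valuation to an algebraic closure are conjugate, so we may regard $L$ as a valued subfield of $\widetilde L$. These two fields have the same value group and the same residue field. Moreover, $L$ and $\widetilde K$ are algebraically independent over the algebraically closed field $K$, hence linearly disjoint.

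Let $\mathbf p=(p_1,\ldots,p_N)$ be a basis of $P$. The $N$-dimensional space $\widetilde KP$ has an orthonormal basis over $\widetilde K$. It is enough to show that each member $f=\sum\xi_jp_j$ of that basis has the same residue as some element of $P$.

Take $g\in L$ with $w(f-g)>0$. Among the formulas $\theta(\bz,\cdot,\cdot)$ with parameters in $K$ that are satisfied by $(\mathbf p,g)$, choose one with the least possible (finite) number of solutions. Consider the following condition on $\mathbf c\in\widetilde K^N$:
\begin{equation}\label{eq:cond}
\exists\,\mathbf p',g'\ \Bigl(\theta(\bz,\mathbf p',g')\ \text{ and }\ w\bigl(\textstyle\sum c_jp_j'-g'\bigr)>0\Bigr).
\end{equation}
By Robinson's theorem, it is a Boolean combination of inequalities between values of polynomials in $\bz$ and $\mathbf c$ over $K$. Since $w$ is the Gauss valuation on $\widetilde K(\bz)$, it is therefore expressed by a quantifier-free formula in $\mathbf c$ alone, with parameters in $K$. It has the solution $(\xi_j)$ in $\widetilde K^N$, hence a solution $\mathbf c\in K^N$. For this $\mathbf c$, the inequality in \eqref{eq:cond} holds for some solution of $\theta$. By minimality it holds for $(\mathbf p,g)$. Thus $\sum c_jp_j\in P$ has the same residue as $f$.
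\end{proof}

\section{Filters and multiple sequences}\label{sect:filters}

In this section and the next, $K$ is algebraically closed and $(\Omega,u)$ is a model extending $(K,v)$. We fix an ultrafilter $\UU$ on a set $I$, and denote by $(\Omega^*,w)$ the ultrapower $\Omega^I/\UU$. All filters considered are contained in $\UU$, except for the auxiliary ultrafilters $\UU'$ below.

We also fix $z_1,\ldots,z_e\in\Omega^*$, with $e\geq0$, of value $0$ and with residues algebraically independent over $k$. Choose representatives $(z_j(i))_{i\in I}$ with $u(z_j(i))=0$. Let $\pp(i)$ be the prime ideal of the polynomials in $k[Z_1,\ldots,Z_e]$ that vanish at the residue of $\bz(i)$. The sets $\{i\mid g\notin\pp(i)\}$, for $g\neq0$, generate a filter $\GG\subseteq\UU$.

\begin{Def}
A \emph{chain of length} $\lambda$, where $\lambda$ is a regular cardinal, is a decreasing family $\{I_\alpha\}_{\alpha<\lambda}$ of members of $\UU$. If $C$ is a finite set of regular cardinals, a \emph{$C$-filter} is a filter generated by $\GG$, finitely many members of $\UU$, and finitely many chains with lengths in $C$. A regular cardinal is \emph{admissible} if it is $\omega$ or the order type of a subset of $\Gamma_K$.
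\end{Def}

Countably many members of $\UU$ generate the same filter as a chain of length $\omega$. A family of members of $\UU$ depending monotonically on a parameter that ranges over a subset of $\Gamma_K$ generates the same filter as a chain of admissible length. (For a decreasing sequence of parameters, change signs.)

\begin{lemma}\label{lemma:extract}
Let $\FF$ be a $C$-filter and let $J\in\UU$. Put $C'=C\cup\{\omega\}$. There is a family $\{i_\nu\}\subseteq J$, indexed by $\prod_{\lambda\in C'}\lambda$, which is eventually in each member of $\FF$. If $e=0$ and $C\neq\emptyset$, the same holds with $C'=C$.
\end{lemma}
\begin{proof}
Intersecting the generators other than $\GG$ with each other and with $J$, we get a decreasing family of subsets $I_\nu\in\UU$ of $J$, indexed by $\prod_{\lambda\in C'}\lambda$. Each member of $\FF$ contains the intersection of some $I_\nu$ with a member of $\GG$. It is enough to choose $i_\nu\in I_\nu$ so that each $g\neq0$ is eventually outside $\pp(i_\nu)$. If $e=0$, any choice works.

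In general, write the index set as $\omega\times D$. Here $D$ is a possibly empty product of uncountable regular cardinals, so each countable subset of $D$ is bounded above. Give $\operatorname{Spec}k[Z_1,\ldots,Z_e]$ its constructible topology, which is compact, and put
\[
Y_j=\bigcap_{\sigma\in D}\overline{\{\pp(i)\mid i\in I_{j,\sigma}\}}\qquad(j<\omega).
\]
Since $\GG\subseteq\UU$, each $Y_j$ contains the zero ideal.

We choose primes $\qq_j\in Y_j$ by induction. Let $R_d$ be the space of polynomials of degree at most $d$. Consider the spaces $R_d\cap\bigcap_{l\in N}\qq_l$, with $d\leq j$ and $N\subseteq\{0,\ldots,j-1\}$. Pick a nonzero element from each of them that is nonzero, and let $g_j$ be the product of these elements. Let $\qq_j$ be maximal, under inclusion, among the members of $Y_j$ that do not contain $g_j$. Then the open and closed set $O_j=\{\pp\mid \pp\supseteq\qq_j,\ g_j\notin\pp\}$ satisfies $O_j\cap Y_j=\{\qq_j\}$. For each $\sigma\in D$ we can therefore choose $i_{j,\sigma}\in I_{j,\sigma}$ with $\pp(i_{j,\sigma})\in O_j$.

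Let $0\neq g\in R_d$. If $g$ belonged to $\qq_{j_1},\qq_{j_2},\ldots$, with $d\leq j_1<j_2<\cdots$, the spaces $R_d\cap\qq_{j_1}\cap\cdots\cap\qq_{j_l}$ would be nonzero, and hence strictly decreasing by construction. This is impossible, so there is $j_0$ such that $g\notin\qq_j$ for $j\geq j_0$. For such $j$, the closed set $\{\pp\in O_j\mid g\in\pp\}$ does not meet $Y_j$. By compactness, it contains no $\pp(i)$ with $i\in I_{j,\sigma_j}$, for some $\sigma_j\in D$. If $\sigma^*$ is an upper bound of the $\sigma_j$, then $g\notin\pp(i_{j,\sigma})$ for all $(j,\sigma)\geq(j_0,\sigma^*)$.
\end{proof}

\begin{Def}
Let $K\subseteq A\subseteq\Omega^*$. A filter $\FF$ \emph{controls} $A$ if one can choose representatives $(a(i))_{i\in I}$ of the elements $a\in A$, constant for $a\in K$, with the following property: whenever a formula $\theta(\ba)$ is true in $\Omega^*$ for a tuple $\ba$ from $A$, the set $\{i\mid \theta(\ba(i))\text{ is true in }\Omega\}$ belongs to $\FF$.
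\end{Def}

A filter is the intersection of the ultrafilters that contain it. The theorems of \L o\'s and Robinson therefore give the following test.
\begin{quote}
$(\ast)$ A choice of representatives shows that $\FF$ controls $A$ if and only if, for each ultrafilter $\UU'\supseteq\FF$, the map sending $a$ to the class of $(a(i))$ in $\Omega^I/\UU'$ extends to an embedding of the valued field generated by $A$.
\end{quote}
For example, $\GG$ controls $K\cup\{z_1,\ldots,z_e\}$, because for every $\UU'\supseteq\GG$ the images of the $z_j$ have algebraically independent residues.

\begin{lemma}\label{lemma:alg}
If $\FF$ controls $A$, then it controls the algebraic closure in $\Omega^*$ of the field generated by $A$.
\end{lemma}
\begin{proof}
By transfinite induction, it is enough to adjoin one algebraic element $b$ without changing the representatives already chosen. Among the formulas $\theta(\ba,Y)$ over $A$ satisfied by $b$, take one with the least number of solutions. Modify a representative of $b$ outside a member of $\UU$, so that $\theta(\ba(i),b(i))$ holds whenever $\theta(\ba(i),Y)$ has a solution in $\Omega$.

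Suppose that $\psi(\ba',b)$ is true, with $\ba'$ from $A$. By minimality, the formula
\[
\exists Y\,\theta(\ba,Y)\ \wedge\ \forall Y\,\bigl(\theta(\ba,Y)\to\psi(\ba',Y)\bigr)
\]
is true in $\Omega^*$. So it holds at all $i$ in some member of $\FF$, and $\psi(\ba'(i),b(i))$ holds at these $i$.
\end{proof}

\section{Extensions of transcendence degree one}\label{sect:step}

Let $L$ be an algebraically closed subfield of $\Omega^*$ that contains $K(\bz)$. Assume that $n=\trdeg(L/K)$ is finite and that the residue field of $L$ is algebraic over that of $K(\bz)$. Put $\Gamma=\Gamma_L$. Our aim is to control $L$ using at most $n-e$ lengths. Until Proposition \ref{prop:control} we assume that $n>e$.

\subsection{Choosing a subfield}

For a convex subgroup $G$ of $\Gamma$, let $w_G$ be the coarsening of $w$ with values in $\Gamma/G$. For $F\subseteq L$, let $F_G$ be the residue field of $(F,w_G)$. If $G\subseteq G'$, then $F_G$ is the residue field of a valuation of $F_{G'}$. Hence $d(G)=\trdeg(L_G/K_G)$ is a nondecreasing function of $G$, with $d(0)=e$ and $d(\Gamma)=n$. Call $G$ \emph{large} if $d(G)=n$, and \emph{small} otherwise. Exactly one of the following cases occurs.
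\begin{enumerate}[(I)]
\item There are a largest small subgroup $H$ and a smallest large subgroup $H'$. Then $H'/H$ embeds into $\R$.
\item There is a largest small subgroup $H$, and no smallest large one. Then $H$ is the intersection of the large subgroups.
\item There is no largest small subgroup. Then the union $H'$ of the small subgroups is large.
\end{enumerate}

\begin{lemma}\label{lemma:F}
There is an algebraically closed field $F$, with $K(\bz)\subseteq F\subset L$ and $\trdeg(L/F)=1$, such that $F_G=L_G$ for every small $G$. Moreover:
\begin{enumerate}[(a)]
\item $G\subseteq\Gamma_F$ if $G$ is small, and $\Gamma=\Gamma_K+G$ if $G$ is large;
\item in case (II), if $\alpha,\beta\in\Gamma$ and $\beta-\alpha>H$, some element of $\Gamma_K$ lies strictly between $\alpha$ and $\beta$;
\item in case (III), $H'\cap\Gamma_K$ is cofinal in $H'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a small $G_0$ with $d(G_0)$ as large as possible. The $w_{G_0}$-residues of the $z_j$ are algebraically independent over $K_{G_0}$. Complete them to a transcendence basis of $L_{G_0}/K_{G_0}$ and lift the new elements to $L$. Since $d(G_0)<n$, these lifts and $K(\bz)$ lie in an algebraically closed $F\subset L$ of transcendence degree $n-1$ over $K$. Then $F_{G_0}=L_{G_0}$, and so $F_G=L_G$ for $G\subseteq G_0$. If $G\supseteq G_0$ is small, then $\trdeg(F_G/K_G)\geq d(G_0)=d(G)$. As $F_G$ is algebraically closed, again $F_G=L_G$.

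(a) Let $G$ be small and $w(a)\in G$. Then $a$ has the same nonzero $w_G$-residue as some $b\in F$, and so $w(a)=w(b)$. If $G$ is large, then $\Gamma/(\Gamma_K+G)$ is torsion, and it is zero because $\Gamma_K+G$ is divisible.

(b) There is a large $G$ with $\beta-\alpha>G$, and $(\alpha+\beta)/2\in\Gamma_K+G$.

(c) Each element of $H'$ lies in a proper convex subgroup of $H'$, so Lemma \ref{lemma:classes} applies.
\end{proof}

Fix such an $F$, and suppose that $F$ is controlled by a $C$-filter $\FF$. We want to enlarge $\FF$ to a $(C\cup\{\lambda\})$-filter that controls $L$, for one admissible $\lambda$. By Lemma \ref{lemma:alg}, it is enough to control $F\cup\{y\}$ for one $y\in L\setminus F$, for which we take any representative with all $y(i)\neq0$. We use the test $(\ast)$. Given an ultrafilter $\UU'\supseteq\FF$, we identify $F$ with its image in $\Omega^I/\UU'$. We write $w'$ for the valuation of this ultrapower and $y'$ for the class of $(y(i))$. It remains to add sets to $\FF$ which force one of the hypotheses of Lemma \ref{lemma:onevar}.

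\subsection{The value-transcendental case}

\begin{lemma}\label{lemma:value}
If $\Gamma\neq\Gamma_F$, then $L$ is controlled by a $(C\cup\{\lambda\})$-filter, with $\lambda$ admissible.
\end{lemma}
\begin{proof}
Choose $y$ with $\gamma=w(y)\notin\Gamma_F$, and put $\gamma(i)=u(y(i))$. Let $A$ and $B$ be the sets of elements of $\Gamma_F$ below and above $\gamma$, and put $A_K=A\cap\Gamma_K$, $B_K=B\cap\Gamma_K$. We must force $A<w'(y')<B$. This is easy in two situations.

(V1) \emph{$A$ has a countable cofinal subset and $B$ has a countable coinitial subset.} Only countably many inequalities are needed, and each defines a member of $\UU$. We take $\lambda=\omega$.

(V2) \emph{$A_K$ is cofinal in $A$ and $B_K$ is coinitial in $B$.} Every $i$ satisfies $\gamma(i)>A_K$ or $\gamma(i)<B_K$, so one of these two conditions holds on a member of $\UU$. If it is the first, add that set together with the sets $\{i\mid\gamma(i)<\beta\}$, $\beta\in B_K$, which amount to one chain of admissible length. The other case is symmetric.

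Case (III) cannot occur, because there $\Gamma=\Gamma_K+H'\subseteq\Gamma_F$. In case (II) we have $H\subseteq\Gamma_F$, so $|\gamma-\beta|>H$ for every $\beta\in\Gamma_F$. Then (V2) holds by Lemma \ref{lemma:F}(b).

Consider case (I). After multiplying $y$ by a constant and possibly inverting it, we may assume that $\gamma\in H'$ and $\gamma>H$. If $\Gamma_F\cap H'\neq H$, then $(\Gamma_F\cap H')/H$ is a nonzero divisible subgroup of $H'/H\subseteq\R$. It is thus dense in $\R$, and it does not contain the class of $\gamma$, so (V1) holds.

Suppose then that $\Gamma_F\cap H'=H$. Now $H$ is cofinal in $A$, and
\[
B=\{\beta\in\Gamma_F\mid\beta>H\}=\{\beta\in\Gamma_F\mid\beta>H'\}.
\]
For $\beta\in B$ we have $\beta/2\in\Gamma_K+H'$, so $B_K$ is coinitial in $B$. If $H\cap\Gamma_K$ is cofinal in $H$, then (V2) holds. Otherwise, Lemma \ref{lemma:classes} gives $t\in F$ such that the positive multiples of $w(t)$ are cofinal in $H$. Put $\tau(i)=u(t(i))$. It is enough that the new filter contain the following members of $\UU$:
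\[
M_j=\{i\mid j\tau(i)<\gamma(i)\}\quad(j\geq1),\qquad\qquad N_\beta=\{i\mid\gamma(i)<\beta\}\quad(\beta\in B_K).
\]
Let $J_\gamma=\{i\mid\gamma(i)<B_K\}$ and $J_\tau=\{i\mid\tau(i)<B_K\}$.

If $J_\gamma\in\UU$, add $J_\gamma$ and the $M_j$, and take $\lambda=\omega$. From now on $J_\gamma\notin\UU$; in particular $B_K$ is nonempty. Since $B_K$ is closed under division by positive integers, it has no minimum. Let $\{\beta_\xi\}_{\xi<\mu}$ be a strictly decreasing coinitial sequence in $B_K$, with $\mu$ regular.

If $J_\tau\in\UU$, then $J_\tau\setminus J_\gamma\in\UU$. This set is contained in every $M_j$: if $\gamma(i)\geq\beta\in B_K$ and $i\in J_\tau$, then $\tau(i)<\beta/j$. Add this set and the $N_\beta$, and take $\lambda=\mu$.

Finally, suppose that $J_\tau\notin\UU$. Apply Lemma \ref{lemma:extract} to $\FF$ and $J=I\setminus J_\tau$, and let $h(\nu)$ be the least $\xi$ with $\tau(i_\nu)\geq\beta_\xi$. Since $\FF$ controls $F$, each set $\{i\mid\tau(i)<\beta_\xi\}$ belongs to $\FF$. Hence $h$ is eventually greater than each $\xi$, and $\mu\in C\cup\{\omega\}$ by Lemma \ref{lemma:plank}. Adding all the $M_j$ and $N_\beta$ therefore gives a $(C\cup\{\omega\})$-filter.
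\end{proof}

\subsection{The immediate case}

\begin{lemma}\label{lemma:imm}
If $\Gamma=\Gamma_F$, then $L$ is controlled by a $(C\cup\{\lambda\})$-filter, with $\lambda$ admissible.
\end{lemma}
\begin{proof}
Let $y\in L\setminus F$ and $\Delta=\{w(y-b)\mid b\in F\}$. Given $b\in F$, take $c\in F$ with $w(c)=w(y-b)$. If $G$ is small, $(y-b)/c$ has the same $w_G$-residue as some $b'\in F$, and then $w(y-b-cb')-w(y-b)>G$. In particular, $\Delta$ has no maximum. Choose a strictly increasing cofinal sequence $\delta_\alpha=w(y-b_\alpha)$, $\alpha<\kappa$, with $\kappa$ regular. We have shown that
\begin{equation}\label{eq:gaps}
\text{for each small $G$ and each $\alpha$ there is $\beta>\alpha$ with }\delta_\beta-\delta_\alpha>G.
\end{equation}
By Lemma \ref{lemma:onevar}, we must force $w'(y'-b_\alpha)\geq\delta_\alpha$ for all $\alpha$. If $\kappa=\omega$, we can do this with $\lambda=\omega$.

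In case (I), choose $y$ with $w(y)\in H'$ and with $w_{H'}$-residue outside $F_{H'}$. This is possible because $d(H')=n>\trdeg(F/K)$. Then $w_{H'}(y-b)\leq0$ for all $b\in F$, so $\Delta\cap H'$ is cofinal in $\Delta$. Its image in $H'/H\subseteq\R$ has no maximum, by \eqref{eq:gaps}, and hence $\kappa=\omega$. We may thus assume that we are in case (II) or (III), and that $\kappa$ is uncountable.

\medskip\noindent\emph{Step 1: passing to a finite-dimensional space.}
Let $\mathbf t$ be a transcendence basis of $F/K$. Each $b_\alpha$ is a root of a nonzero polynomial $Q_\alpha\in K[\mathbf t][Y]$. The group $\Gamma/\Gamma_K$ is countable. So, after passing to a cofinal subsequence, we may assume that the $Q_\alpha$ have total degree at most $d$, for a fixed $d$, and that the values $w(Q_\alpha(y))$ lie in one coset of $\Gamma_K$. Multiply all the $Q_\alpha$ by one suitable element of $F$, and each of them by a suitable constant. We obtain polynomials $Q_\alpha$ of degree at most $d$, lying in a finite-dimensional $K$-subspace $P$ of $F[Y]$, such that
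\[
Q_\alpha(b_\alpha)=0\qquad\text{and}\qquad w(Q_\alpha(y))=0.
\]

We claim that there is $\alpha_0$ with this property: for each $\beta>\alpha_0$, some $Q_\rho$ with $\rho\geq\beta$ has no root $a$ satisfying $\delta_{\alpha_0}\leq w(y-a)<\delta_\beta$. Otherwise we could find $\alpha_1<\cdots<\alpha_{d+2}$ such that, for each $j\leq d+1$, every $Q_\rho$ with $\rho\geq\alpha_{j+1}$ has a root $a$ with $\delta_{\alpha_j}\leq w(y-a)<\delta_{\alpha_{j+1}}$. Then $Q_{\alpha_{d+2}}$ would have $d+1$ distinct roots.

Add to $\FF$ the member of $\UU$ which forces $w'(y'-b_{\alpha_0})\geq\delta_{\alpha_0}$. Suppose that $\UU'\supseteq\FF$ and that $w'(y'-b_\alpha)<\delta_\alpha$ for some $\alpha$, necessarily greater than $\alpha_0$. Let $\beta>\alpha$, and let $Q=Q_\rho$ be given by the claim. A root $a$ of $Q$ with $w(y-a)<\delta_{\alpha_0}$ satisfies
\[
w'(y'-a)=w(b_{\alpha_0}-a)=w(y-a).
\]
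Every other root satisfies $w(y-a)\geq\delta_\beta$, hence $w(a-b_\alpha)=\delta_\alpha$, hence $w'(y'-a)<\delta_\alpha$. There is at least one such root, namely $b_\rho$. Summing over the roots, we get $w'(Q(y'))<\delta_\alpha-\delta_\beta$. Put $P_0=\{Q\in P\mid w(Q(y))=0\}$. By \eqref{eq:gaps}, we conclude that
\begin{equation}\label{eq:bad}
\text{for each small $G$ there are $Q\in P_0$ and $\varepsilon\in\Gamma$ with $\varepsilon>G$ and }w'(Q(y'))<-\varepsilon.
\end{equation}
It remains to add one chain which excludes \eqref{eq:bad}.

We identify $P$ with a subspace of $L$ through $Q\mapsto Q(y)$. Fix a basis of $P$. Replacing $y$ and the coefficients of the basis polynomials by their $i$-th representatives defines a $K$-linear map $\ell_i:P\to\Omega$. For every $Q\in P$, the family $(\ell_i(Q))_{i\in I}$ represents $Q(y)$ modulo $\UU$ and $Q(y')$ modulo $\UU'$.

\medskip\noindent\emph{Step 2: case (II).}
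For $\varepsilon\in\Gamma_K$ with $\varepsilon>H$, put
\[
I_\varepsilon=\{i\mid u(\ell_i(Q))\geq-\varepsilon\text{ for all }Q\in P_0\}.
\]
We check that $I_\varepsilon\in\UU$. Take a large $G$ with $\varepsilon>G$. By Lemma \ref{lemma:ortho}, applied to $w_G$, the space $P$ has a $w_G$-orthonormal basis $p_1,\ldots,p_N$. The set of those $i$ with $u(\ell_i(p_j))\geq-\varepsilon/2$ for all $j$ belongs to $\UU$. It is contained in $I_\varepsilon$, because the coordinates $c_j$ of any $Q\in P_0$ satisfy $w_G(c_j)\geq0$, and so $v(c_j)\geq-\varepsilon/2$.

The sets $I_\varepsilon$ depend monotonically on $\varepsilon$, so they amount to one chain of admissible length. If $\UU'$ contains them, then $w'(Q(y'))\geq-\varepsilon$ for all $Q\in P_0$ and all $\varepsilon\in\Gamma_K$ with $\varepsilon>H$. By Lemma \ref{lemma:F}(b), these $\varepsilon$ are coinitial among the elements of $\Gamma$ above $H$. Thus \eqref{eq:bad} fails for $G=H$.

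\medskip\noindent\emph{Step 3: case (III).}
A family which is $w_G$-orthonormal is also $w_{G'}$-orthonormal for every $G'\supseteq G$. Choose a small $G_1$ and a $w_{G_1}$-orthonormal family $p_1,\ldots,p_a\in P$, with $a$ as large as possible. By Lemma \ref{lemma:ortho}, it extends to a $w_{H'}$-orthonormal basis $p_1,\ldots,p_a,q_1,\ldots,q_b$ of $P$. By Lemma \ref{lemma:F}(c), we can choose $\eta\in H'\cap\Gamma_K$ with $\eta>G_1$, and a strictly increasing sequence $\{\gamma_\xi\}_{\xi<\lambda}$ in $H'\cap\Gamma_K$, cofinal in $H'$, with $\lambda$ regular. This $\lambda$ is admissible.

Given $\xi$, take a small $G\supseteq G_1$ which contains $\gamma_\xi$ and all the $w(q_l)$. By the maximality of $a$, the $w_G$-residue of $q_l$ is a $K_G$-linear combination of those of the $p_j$. So there are elements
\[
q_{l,\xi}\in q_l+Kp_1+\cdots+Kp_a\qquad\text{with}\qquad w(q_{l,\xi})>\gamma_\xi.
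\]
The set
\[
J_\xi=\{i\mid u(\ell_i(p_j))\geq-\eta\text{ for all }j,\ \ u(\ell_i(q_{l,\xi}))\geq\gamma_\xi\text{ for all }l\}
\]
belongs to $\UU$. We add the chain $I_\xi=\bigcup_{\zeta\geq\xi}J_\zeta$.

Let $Q\in P_0$, and let $c_l$ be its coordinate along $q_l$. Since $w_{H'}(c_l)\geq0$, there is $\xi$ such that $v(c_l)+\gamma_\zeta>0$ for all $l$ and all $\zeta\geq\xi$. For such $\zeta$ write
\[
Q=\sum_lc_lq_{l,\zeta}+\sum_jd_{j,\zeta}\,p_j\qquad(d_{j,\zeta}\in K).
\]
The first sum has positive value, so the second has value $0$. As the $p_j$ are $w_{G_1}$-orthonormal, $v(d_{j,\zeta})\geq-\eta$. It follows that $u(\ell_i(Q))\geq-2\eta$ for all $i\in J_\zeta$, and hence for all $i\in I_\xi$. So, if $\UU'$ contains the chain, then $w'(Q(y'))\geq-2\eta$ for every $Q\in P_0$. Thus \eqref{eq:bad} fails for any small $G$ that contains $\eta$.
\end{proof}

\begin{prop}\label{prop:control}
Let $L$ be as at the beginning of this section, with $n\geq e$. Then $L$ is controlled by a $C$-filter, for some set $C$ of at most $n-e$ admissible cardinals.
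\end{prop}
\begin{proof}
We use induction on $n$. If $n=e$, then $\GG$ controls $L=\overline{K(\bz)}$ by Lemma \ref{lemma:alg}. If $n>e$, apply the inductive hypothesis to the field $F$ of Lemma \ref{lemma:F}, and conclude by Lemma \ref{lemma:value} or Lemma \ref{lemma:imm}.
\end{proof}

\section{A Fundamentalsatz in several variables}\label{sect:fund}

From now on $(K,v)$ is again an arbitrary valued field.

\begin{teor}\label{teor:approx}
Let $W$ be an extension of $V$ to a field $K(x_1,\ldots,x_m)$ of transcendence degree $n\geq1$ over $K$. Let $\Omega$ be a valued field extending $K$, and let $S\subseteq\Omega^m$. Then $W$ is adherent to $S$ if and only if some $n$-fold sequence in $S$ converges to $W$.

In this case, $W$ is the limit of a family in $S$ indexed by a product of at most $n$ distinct regular cardinals, each of which is $\omega$ or the order type of a subset of $\Gamma_v$.
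\end{teor}
\begin{proof}
A limit of points of $S$ is clearly adherent to $S$. Conversely, let $W$ be adherent to $S$. Enlarging $\Omega$, we may assume that it is a model; let $\overline K$ be the algebraic closure of $K$ in $\Omega$. For a finite set $T$ of polynomials, let $S_T$ be the set of points of $S$ which agree with $W$ on $T$. These sets lie in an ultrafilter $\UU$ on $I=S$. By \L o\'s's theorem, sending $x_j$ to the class of the $j$-th coordinate function embeds the valued field $K(\bx)$ into $\Omega^*$.

Let $L$ be the algebraic closure of $K(\bx)$ in $\Omega^*$, and let $z_1,\ldots,z_e\in L$ lift a transcendence basis of its residue field over that of $\overline K$. Proposition \ref{prop:control}, applied over $\overline K$, gives a $C$-filter $\FF$ that controls $L$, with $|C|\leq n-e$. Let $J\in\UU$ be the set on which the chosen representatives of $x_1,\ldots,x_m$ coincide with the coordinate functions.

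Lemma \ref{lemma:extract} gives a family in $J$ which is eventually in each member of $\FF$. It is indexed by $\prod_{\lambda\in C'}\lambda$, where $C'=C$ if $e=0$ and $C\neq\emptyset$, and $C'=C\cup\{\omega\}$ otherwise. In all cases $|C'|\leq n$. Agreement with $W$ on $T$ is expressed by a formula over $K$ which is true of $\bx$. Hence the family converges to $W$.

Finally, an uncountable $\lambda\in C'$ is the order type of a subset of $\Gamma_{\overline K}=\Q\Gamma_v$. By regularity, $\lambda$ of the elements of this subset have a common denominator, so $\lambda$ is the order type of a subset of $\Gamma_v$.
\end{proof}

Call $\Gamma_v$ \emph{short} if it has no uncountable well-ordered subset. In that case Theorem \ref{teor:approx} gives an ordinary sequence, indexed by $\N$. Countable groups are short. So are groups of finite rank: they embed into a lexicographic power $\R^d$, where the coordinates of an increasing $\omega_1$-sequence would become constant one after the other.

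\begin{teor}\label{teor:fund}
Suppose that $V\neq K$, and let $n\geq1$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\widehat K$ is algebraically closed.
\item Every extension of $V$ to $K(X_1,\ldots,X_n)$ is the limit of an $n$-fold sequence in $K^n$.
\item Every extension of $V$ to $K(X_1,\ldots,X_n)$ equals $V_E$ for some $r$ and some $r$-fold sequence $E\subset K^n$.
\end{enumerate}
Without assuming (i), every extension of $V$ to a field $K(x_1,\ldots,x_m)$ of transcendence degree $n$ is the limit of an $n$-fold sequence in $\overline K{}^m$, for any extension of $v$ to $\overline K$.
\end{teor}
\begin{proof}
Let $W$ be an extension of $V$ to $K(\bx)$, and let $T$ be a finite set of polynomials. The existence of a point that agrees with $W$ on $T$ is expressed by a formula with parameters in $K$. This formula is true in an algebraic closure of $K(\bx)$, and hence in every model $\Omega$ extending $K$. Thus $W$ is adherent to $\Omega^m$. Taking $\Omega=\overline K$, the last claim follows from Theorem \ref{teor:approx}.

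(i)$\Rightarrow$(ii) Take $\Omega=\widehat K$ and $\bx=\bX$. No nonzero member of $T$ vanishes at a point that agrees with $W$ on $T$, so these points form a nonempty open subset of $\widehat K^n$. Since $K$ is dense in $\widehat K$, it follows that $W$ is adherent to $K^n$, and Theorem \ref{teor:approx} applies.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i) Let $f\in K[X_1]$ be monic and irreducible. Compose the $f$-adic valuation of $K(X_1)$ with an extension of $v$ to $K[X_1]/(f)$, and extend the result to $K(\bX)$. This gives an extension $W$ of $V$ that contains $f/c$ for all nonzero $c\in K$. Since $W=V_E$, the values $v(f(a))$, $a\in K$, are not bounded above by any element of $\Gamma_v$. Factor $f$ over an algebraic closure of $\widehat K$, in whose value group $\Gamma_v$ is cofinal. Some root of $f$ must then be approximated arbitrarily well by elements of $K$, and so it lies in $\widehat K$.

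Thus every nonconstant polynomial over $K$ has a root in $\widehat K$. By \cite{Gil}, an algebraic extension of $K$ in which all these polynomials have a root is algebraically closed. Hence $\widehat K$ is the completion of an algebraically closed valued field. Such a completion is algebraically closed, as recalled in the proof of \cite[Theorem 6.2]{PS}.
\end{proof}

Allowing any $\Omega$ in Theorem \ref{teor:approx} also gives an analogue, in any rank, of the theorems of Favre and Poineau. Let $\mathcal Z$ be the set of extensions of $V$ to a finitely generated field $K(\bx)$ of transcendence degree $n\geq1$. The \emph{constructible topology} on $\mathcal Z$ is the coarsest one in which all the sets $\{W\mid\phi\in W\}$ are open and closed.

\begin{cor}
In the constructible topology, every point in the closure of a set $\mathcal S\subseteq\mathcal Z$ is the limit of an $n$-fold sequence in $\mathcal S$. If $\Gamma_v$ is short, $\mathcal Z$ is a Fr\'echet--Urysohn space.
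\end{cor}
\begin{proof}
By Robinson's theorem, a sufficiently saturated model $\Omega\supseteq K$ receives a $K$-embedding of $(K(\bx),W')$ for every $W'\in\mathcal Z$. Let $s_{W'}$ be the image of $\bx$. The sets $\{W'\mid s_{W'}\text{ agrees with }W\text{ on }T\}$ form a basis of neighborhoods of $W$. Apply Theorem \ref{teor:approx} to $S=\{s_{W'}\mid W'\in\mathcal S\}$.
\end{proof}

\section{Pseudo-monotone subsequences}\label{sect:pm}

In one variable we get a version of \cite[Theorem 6.2]{PS} for individual extensions, with no hypothesis on $K$ and with the sequence inside a prescribed set.

\begin{prop}\label{prop:one}
Let $W$ be an extension of $V$ to $K(X)$, and let $S\subseteq K$. Then $W=V_E$ for some pseudo-monotone sequence $E\subseteq S$ if and only if $W$ is adherent to $S$.
\end{prop}
\begin{proof}
A pseudo-monotone $E$ converges to $V_E$, which gives one implication. For the other, Theorem \ref{teor:approx} gives a sequence $\{s_\nu\}_{\nu<\kappa}$ in $S$ converging to $W$, with $\kappa$ regular. It suffices to find a cofinal pseudo-monotone subsequence. We use the following consequence of regularity: if, for each $\nu$, a relation between $s_\nu$ and $s_\rho$ holds for all large $\rho$, then on some cofinal subsequence it holds for all $\nu<\rho$.

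Suppose that $\{w(X-a)\mid a\in K\}$ has no maximum. Given $\nu$, choose $b\in K$ with $w(X-b)>w(X-s_\nu)=v(b-s_\nu)$. For large $\rho$ we have $v(s_\rho-b)>v(b-s_\nu)$, and so $w(X-s_\rho)>w(X-s_\nu)$. A subsequence on which $w(X-s_\nu)$ is strictly increasing is pseudo-convergent.

Now let $\delta=w(X-a)$ be the maximum. If $\delta\in\Gamma_v$, we may assume that $v(s_\nu-a)=\delta$ for all $\nu$. Then $w(X-s_\nu)=\delta$ by maximality, so $v(s_\rho-s_\nu)=\delta$ for large $\rho$. This gives a pseudo-stationary subsequence.

If $\delta\notin\Gamma_v$, we may assume that $s_\nu\neq a$ for all $\nu$, and that the values $v(s_\nu-a)$ are all below $\delta$ or all above $\delta$. By convergence, for large $\rho$ we have $v(s_\rho-a)>v(s_\nu-a)$ in the first case, and $v(s_\rho-a)<v(s_\nu-a)$ in the second. This gives, respectively, a pseudo-convergent or a pseudo-divergent subsequence.
\end{proof}

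In several variables, a sequence indexed by $\N$ can be made pseudo-monotone with respect to all rational functions at once, even if $K$ is uncountable. The proof adapts the standard alternation argument for indiscernible sequences. It uses the fact that the theory of algebraically closed valued fields is NIP \cite[Appendix A]{SimB}. This means that for each formula $\chi(\mathbf y;\mathbf c)$ there is $N$ such that, for no tuples $\mathbf y_1,\ldots,\mathbf y_N$ in a model, every subset of $\{1,\ldots,N\}$ has the form $\{l\mid\chi(\mathbf y_l;\mathbf c)\}$ for some $\mathbf c$.

\begin{prop}\label{prop:simult}
Suppose that $\Gamma_v$ is short, and let $W$ be an extension of $V$ to $K(X_1,\ldots,X_n)$ which is adherent to $S\subseteq K^n$. Then there is a sequence $E=\{s_j\}_{j\in\N}\subseteq S$ converging to $W$ such that $\{\phi(s_j)\}$ is eventually pseudo-monotone for every nonconstant $\phi\in K(\bX)$. In particular, if $V\neq K$ has finite rank and $\widehat K$ is algebraically closed, every extension of $V$ to $K(\bX)$ is $V_E$ for such a sequence $E\subset K^n$.
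\end{prop}
\begin{proof}
Take a sequence in $S$ converging to $W$ (Theorem \ref{teor:approx}), and evaluate formulas in a model extending $K$. There are countably many formulas without parameters. By Ramsey's theorem and a diagonal argument, we may assume that each of them has a constant truth value on the tuples $(s_{j_1},\ldots,s_{j_l})$ with $j_1<\cdots<j_l$ and $j_1$ large enough.

Let $\chi(\mathbf y;\mathbf c_0)$ be a formula with parameters $\mathbf c_0$, where $\mathbf y$ stands for a triple of points, and let $N$ be as above. We claim that its truth value on $(s_i,s_j,s_l)$, with $i<j<l$, is constant for $i$ large. Suppose not, and let $A\subseteq\{1,\ldots,N\}$. Arbitrarily far along the sequence there are $N$ successive increasing triples $\mathbf y_1,\ldots,\mathbf y_N$ which satisfy the parameter-free formula
\[
\exists\,\mathbf c\ \Bigl(\bigwedge_{h\in A}\chi(\mathbf y_h;\mathbf c)\wedge\bigwedge_{h\notin A}\neg\chi(\mathbf y_h;\mathbf c)\Bigr).
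\]
So all increasing $3N$-tuples far enough along satisfy it. As this holds for every $A$, it contradicts the choice of $N$.

Now let $\phi$ be nonconstant and put $a_j=\phi(s_j)$. By convergence, $a_j$ is eventually defined, and eventually different from any given element of $K$. By the claim, one of the relations $<$, $>$, $=$ holds between $v(a_j-a_i)$ and $v(a_l-a_j)$ for all large $i<j<l$. In the first two cases the sequence is eventually pseudo-convergent or pseudo-divergent. In the third, comparing two pairs with a later pair shows that $v(a_j-a_i)$ is constant for large $i<j$. This constant is not $\infty$, so the sequence is eventually pseudo-stationary. The last assertion follows from Theorem \ref{teor:fund}.
\end{proof}

\section{The number of indices}\label{sect:sharp}

The bounds given by Theorem \ref{teor:approx} are exact over every valued field.

\begin{teor}\label{teor:sharp}
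Let $n,r\geq1$. The following are equivalent.
\begin{enumerate}[(i)]
\item For every $S\subseteq K^n$, every extension of $V$ to $K(X_1,\ldots,X_n)$ which is adherent to $S$ is the limit of an $r$-fold sequence in $S$.
\item Either $r\geq n$, or $\Gamma_v$ has no well-ordered subset of cardinality $\aleph_r$.
\end{enumerate}
\end{teor}
\begin{proof}
(ii)$\Rightarrow$(i) This follows from Theorem \ref{teor:approx}. In the second alternative, the cardinals occurring there are among $\omega_0,\ldots,\omega_{r-1}$.

(i)$\Rightarrow$(ii) Suppose that $n>r$ and that there are nonzero $c_\alpha\in K$, $\alpha<\omega_r$, with strictly increasing values. Put $\lambda_j=\omega_{\min(j-1,r)}$ and
\[
S=\prod_{j=1}^n\{c_\alpha\mid\alpha<\lambda_j\}.
\]
A product of infinite subsets of $K$ is Zariski dense. Hence some ultrafilter $\UU$ on $S$ contains every product of final segments of the factors, and also the complement of every hypersurface. The ring
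\[
W=\bigl\{\phi\in K(\bX)\bigm|\{s\in S\mid\phi(s)\in V\}\in\UU\bigr\}
\]
is an extension of $V$ adherent to $S$, and it contains $X_j/c_\alpha$ for all $\alpha<\lambda_j$.

Let $W=V_E$ for an $r$-fold sequence $E\subseteq S$, and write the $j$-th coordinate of $s_\nu$ as $c_{h_j(\nu)}$. Then $h_j$ is eventually greater than each $\alpha<\lambda_j$. By Lemma \ref{lemma:plank}, the $r+1$ cardinals $\omega_0,\ldots,\omega_r$ all occur among the $r$ factors of the index set, a contradiction.
\end{proof}

When $S$ is the whole of $K^n$ there is more freedom in choosing the sequence, and we do not determine the least number of indices for each individual field. However, the following example shows that Theorem \ref{teor:fund} cannot be improved either.

\begin{Ex}\label{ex:sharp}
We construct one algebraically closed field $K$ which, for every $n$, has an immediate extension to $K(X_1,\ldots,X_n)$ that is not $V_E$ for any $r$-fold sequence $E\subset K^n$ with $r<n$.

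Let $\Gamma$ be the $\Q$-vector space with basis $\{\gamma_\alpha\}_{\alpha<\omega_\omega}$, ordered by the sign of the nonzero coordinate of largest index. Put $B_0=\omega$ and $B_j=\omega_j\setminus\omega_{j-1}$ for $j\geq1$; thus $B_j$ has order type $\omega_j$. For $B\subseteq\omega_\omega$, let $\Omega_B$ be the subfield of the Hahn series field $\C((t^\Gamma))$ formed by the series supported in the span of $\{\gamma_\alpha\mid\alpha\in B\}$. It is algebraically closed. Let $K$ be the union of the $\Omega_B$ such that $|B\cap B_j|<\aleph_j$ for all $j$. The union is directed, so $K$ is algebraically closed. Its value group is $\Gamma$ and its residue field is $\C$.

Let $f_j=\sum_{\alpha\in B_j}t^{\gamma_\alpha}$. For fixed $j$, the union of the $\Omega_B$ with $|B\cap B_j|<\aleph_j$ is an algebraically closed field which contains $K$ and all $f_l$ with $l\neq j$, but not $f_j$. So the $f_j$ are algebraically independent over $K$, and $X_{j+1}\mapsto f_j$, for $0\leq j<n$, defines an immediate extension $W$ of $V$ to $K(\bX)$.

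Suppose that $W=V_E$, and let $s_{\nu,j}$ be the coordinate of $s_\nu$ corresponding to $f_j$. For $\alpha\in B_j$, the truncation $a_\alpha$ of $f_j$ below $\gamma_\alpha$ lies in $K$, and $(X_{j+1}-a_\alpha)/t^{\gamma_\alpha}\in W$. Hence $v(s_{\nu,j}-f_j)\geq\gamma_\alpha$ eventually. On the other hand, no element of $K$ has all the $\gamma_\alpha$, $\alpha\in B_j$, in its support. So there is a least $h_j(\nu)\in B_j$ with $v(s_{\nu,j}-f_j)\leq\gamma_{h_j(\nu)}$, and $h_j$ is eventually greater than each element of $B_j$. By Lemma \ref{lemma:plank}, each of $\omega_0,\ldots,\omega_{n-1}$ is a factor of the index set of $E$.
\end{Ex}

\end{document}
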